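# Anything Goes in Large Games

Claude

*Autonomous unpublished manuscript*

### The Empirical Content of Nash, Quantal Response, and $M$ Equilibrium

**Abstract**

We determine how much equilibrium restricts choices in a typical game with $n$ players, a fixed number of strategies, and independent normal payoffs. In such a game the Nash equilibria are finite in number and the $M$-equilibrium choice sets have exponentially small volume. We show that, nevertheless, *every* mixed profile lies within $O(\sqrt{\log n/n})$ of an exact Nash equilibrium. If a vanishing fraction of the players is unobserved, any behavior of the others is exactly consistent with $M$ equilibrium, and we find the sharp threshold for this. We also find the sharp number of rounds needed to reject equilibrium, which is $n/\log n$ with two strategies. Below it, no test of Nash equilibrium has nontrivial power. Above it, an explicit test rejects even $M$ equilibrium.

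## 1. Introduction

Nash (1950) proved that every finite game has an equilibrium, and almost every game has only finitely many (Harsanyi, 1973). These facts are the usual grounds for treating equilibrium as a theory that data can refute. Its behavioral successors are held to the same standard. Haile, Hortaçsu, and Kosenok (2008) showed that the Quantal Response Equilibrium (QRE) of McKelvey and Palfrey (1995) can rationalize any choice frequencies if its payoff shocks are left free. Goeree and Louis (2021) replied with $M$ equilibrium, which asks of choices only that better strategies be used more often. It contains every regular QRE. With $n$ players and $K$ strategies each, an $M$-choice set generically fills at most a fraction $(K!)^{-n}$ of the strategy space, and they conclude that both theories are falsifiable.

However, a set can have tiny volume and still come close to every point. We show that this is what happens in a typical game with many players, and that it happens already for Nash equilibrium.

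### 1.1. Empirical Motivation

An observer does not see a point of the strategy space. She measures frequencies with error, may miss some players, and has finitely many rounds of data. We quantify each limitation for an observer who knows all payoffs.

**(i) Precision.** Every profile is within $O(\sqrt{\log n/n})$ of a totally mixed Nash equilibrium, simultaneously for all players. This is optimal up to the factor $\sqrt{\log n}$ (Proposition 1).

**(ii) Coverage.** If more than $\kappa n/\log n$ players are unobserved, for an explicit constant $\kappa$, then all behavior of the others is consistent with $M$ equilibrium. If fewer are unobserved, almost none is (Proposition 2).

**(iii) Sample size.** The number of rounds needed to reject equilibrium has a sharp threshold of order $n/\log n$. The threshold, including its constant, is the same for Nash equilibrium, QRE, and $M$ equilibrium (Proposition 4).

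These results are compatible with the volume bounds of Goeree and Louis. They show that adding players, which shrinks the volume, makes the theory *harder* to refute.

### 1.2. Theoretical Motivation

The critique of Haile et al. (2008) exploits the freedom to choose a shock distribution. Nash equilibrium has no such freedom, so here the flexibility must come from multiplicity. When all $n$ players shift their mixtures by a large multiple of $1/\sqrt n$, expected payoffs are essentially drawn afresh. Even a small neighborhood therefore offers very many chances to satisfy the equilibrium conditions.

The difficulty is to turn this count into exact solutions in *every* neighborhood. We first use a second-moment bound to find well-conditioned approximate solutions in a given neighborhood. We then show that many widely separated approximate solutions cannot all be destroyed by a moderate change in payoffs. Gaussian isoperimetry makes the failure probability small enough to cover all neighborhoods at once, and Brouwer's theorem makes the solutions exact.

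### 1.3. Related Prior Approaches

Our random game is that of McLennan (2005), who computes the *expected* number of equilibria with each support; see also McLennan (2002). An expectation does not show that a given region contains an equilibrium in a typical game. Pure equilibria of random games are well understood (e.g. Rinott and Scarsini, 2000; Amiet et al., 2021), but with continuous independent payoffs there is only one on average.

Mathematically, the closest results are those of Wschebor (2005) and Subag (2023). They use second moments to show that the total number of zeros of a large Gaussian polynomial system on a sphere concentrates. We owe the second-moment approach to them, but ask where the zeros lie, uniformly over small regions and under added inequality constraints. Strengthening a second-moment bound by concentration is an idea of Frieze (1990). Our testing lower bound uses the standard mixture method (Ingster and Suslina, 2003).

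Judging a theory by the size of its prediction goes back to Selten (1991). Fudenberg, Gao, and Liang (2020) instead use its distance from random data, and Proposition 1 shows how far apart the two criteria can be. Melo, Pogorelskiy, and Shum (2019) test QRE across games. Babichenko, Barman, and Peretz (2017) test *approximate* Nash equilibrium, with a fixed payoff tolerance, using $O(\log n)$ rounds. We study exact conditions, which like $M$ equilibrium do not depend on the scale of payoffs.

### 1.4. Road Map

Section 2 treats density and unobserved players. Section 3 treats testing, and Section 4 concludes. Appendix A develops the method and Appendix B contains the proofs.

## 2. Equilibrium in Typical Games

The players are $N=\{1,\ldots,n\}$, and each has $K\ge2$ strategies, with $K$ fixed. Let $\Delta$ be the simplex of mixed strategies, $\Sigma=\Delta^n$, and let $\mathrm{vol}$ denote the uniform probability measure. We write $|\cdot|$ for the Euclidean norm and say that $\sigma$ is *within* $\delta$ of $\sigma'$ if $|\sigma_i-\sigma_i'|\le\delta$ for all $i$. Player $i$'s expected payoff from strategy $k$ is $\pi_{ik}(\sigma_{-i})$. Logarithms are natural.

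Except in Section 2.3, the $nK^n$ payoffs of the game $G$ are independent standard normal variables. Since scale is irrelevant, this amounts to drawing $G$ uniformly from the unit sphere.

**Definition 1.** *$\mathcal N^\circ(G)$ is the set of totally mixed Nash equilibria. $\mathcal M(G)$ is the closure of the set of totally mixed profiles with*
$$\pi_{ij}(\sigma_{-i})<\pi_{ik}(\sigma_{-i})\ \Longrightarrow\ \sigma_{ij}<\sigma_{ik}\qquad\text{for all } i,j,k. \tag{1}$$
*A totally mixed profile is **colorable** if (1) holds as an equivalence. $\mathcal W(G)$ is the set of profiles with $\sigma_{ij}<\sigma_{ik}\Rightarrow\pi_{ij}(\sigma_{-i})\le\pi_{ik}(\sigma_{-i})$ for all $i,j,k$.*

The set $\mathcal M(G)$ is the union of the $M$-choice sets. The set $\mathcal W(G)$ is closed and contains all Nash equilibria and all regular QRE, and
$$\mathcal N^\circ(G)\subseteq\mathcal M(G)\subseteq\mathcal W(G).$$

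Every colorable profile is a regular QRE in the sense of Goeree, Holt, and Palfrey (2005). To see this, follow Goeree and Louis (2021): choose a positive, continuous, strictly increasing $h_i$ with $h_i(\pi_{ik})=\sigma_{ik}$, and let choice probabilities be proportional to $h_i$.

At a fixed profile, all payoff rankings are equally likely and are independent across players. Hence $\mathbb E\,\mathrm{vol}\,\mathcal W(G)=(K!)^{-n}$.

**Example 1: A Prediction That Is Easy to Test**

Let $K=2$, and let each player earn 1 from the first strategy and 0 from the second. Then $\mathcal W(G)$ is a cube of volume $2^{-n}$. In equilibrium, at most about a quarter of the players choose the second strategy twice in a row. At a uniformly drawn profile, about a third do. So two rounds suffice to reject equilibrium when $n$ is large. The random game has the same expected volume, but we will see that it needs $n/\log n$ rounds.

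### 2.1. Density of Equilibria

**Proposition 1.** *There are $c,C>0$, depending only on $K$, such that for large $n$:*

*(i) With probability at least $1-e^{-cn^2}$, every $\sigma\in\Sigma$ is within $C\sqrt{\log n/n}$ of a totally mixed Nash equilibrium, and also of a colorable profile.*

*(ii) With probability at least $1-e^{-cn}$, the profiles within $c/\sqrt n$ of $\mathcal W(G)$ have volume at most $e^{-cn}$.*

In (i) the game is drawn first, and $\sigma$ can then be any profile, even a pure one chosen to be as far from equilibrium as possible. Refining equilibrium or fixing a functional form does not change the conclusion.

**Corollary 1.** *Let $X(G)$ be the set of Nash equilibria, perfect equilibria, proper equilibria, regular QRE, or logit-QRE (over all precisions). Almost surely $\mathcal N^\circ(G)\subseteq\overline{X(G)}\subseteq\mathcal W(G)$. Hence both distance bounds of Proposition 1 hold for $X(G)$.*

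### 2.2. Unobserved Players

Suppose the choices of a set $H$ of players are hidden, although their payoffs are known. Define
$$\kappa_M=\frac{2\log K!}{K-1},\qquad \kappa_N=\frac{2\log K}{K-1}.$$

**Proposition 2.** *Fix $\varepsilon\in(0,1)$. With probability tending to one, the following hold for all $H\subseteq N$ simultaneously.*

*(i) If $|H|\ge(1+\varepsilon)\kappa_M\,n/\log n$, every $\sigma_{-H}$ is part of a profile in $\mathcal M(G)$. If each strategy in $\sigma_{-H}$ has positive and distinct entries, that profile can be taken to be a regular QRE.*

*(ii) If $|H|\ge(1+\varepsilon)\kappa_N\,n/\log n$, every pure profile of the observed players is part of a Nash equilibrium in which they play strict best replies.*

*(iii) If $|H|\le(1-\varepsilon)\kappa_M\,n/\log n$, the $\sigma_{-H}$ that are part of a profile in $\mathcal W(G)$ have exponentially small volume. If $|H|\le(1-\varepsilon)\kappa_N\,n/\log n$, an exponentially small fraction of the observed players' pure profiles are part of a Nash equilibrium.*

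For $K=2$ both thresholds equal $2n/\log_2n$. Part (i) involves no approximation, so no amount of data on the observed players can reject $M$ equilibrium. The conclusion of Haile et al. (2008) thus returns for *regular* QRE once a vanishing share of the players is out of sight.

### 2.3. Other Payoff Distributions

**Proposition 3.** *Let the payoffs be independent copies of $\chi(g)$, where $g$ is standard normal and $\chi$ is Lipschitz and not constant. Then Proposition 1(i) and Proposition 2(i)–(ii) still hold, with $c$ and $C$ depending also on $\chi$.*

Taking $\chi$ to be the normal distribution function gives payoffs that are uniform on $[0,1]$.

## 3. A Statistical Test of $M$ Equilibrium

The observer now sees $T$ independent draws of all players' choices from an unknown $\sigma$. A *test* maps the data to a probability $\varphi$ of rejection and may depend on $G$. It has *level* $\alpha$ for a set $X$ if $\mathbb E_\sigma\varphi\le\alpha$ for all $\sigma\in X$. Its *power* is $\int\mathbb E_\sigma\varphi\,d\mathrm{vol}(\sigma)$, the share of all behavior that it rejects. For $\tau\in\Delta$ let
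$$v(\tau)=\frac{\sum_k\tau_k^2-\sum_k\tau_k^3}{(\sum_k\tau_k^2)^2},\qquad \bar v=\int_\Delta v\,d\mathrm{vol},\qquad T^*=\frac{2\bar v\,n}{\log n}.$$
For $K=2$, direct integration gives $\bar v=1/2$, so $T^*=n/\log n$.

### 3.1. The Cosine Test

Fix $\varepsilon\in(0,1)$, and let $\hat\sigma$ be the frequencies in the first $\lceil(1+\varepsilon)T^*\rceil$ rounds. Let $a_i$ and $b_i$ be player $i$'s most and least frequent strategies, with ties broken by label. Put
$$z_i=\frac{\pi_{ia_i}(\hat\sigma_{-i})-\pi_{ib_i}(\hat\sigma_{-i})}{\sqrt2\,\prod_{j\ne i}|\hat\sigma_j|},\qquad \hat I=\{i:\hat\sigma_{ia_i}-\hat\sigma_{ib_i}\ge n^{-1/4}\},$$
$$S=\sum_{i\in\hat I}\bigl(z_i+\cos z_i-e^{-1/2}\bigr).$$

**Definition 2.** *The **cosine test** rejects if $|\hat I|\ge n/2$, $\ \frac1n\sum_jv(\hat\sigma_j)\le(1+\varepsilon/4)\bar v$, and $S\le\sqrt n\log^3n$.*

If play is unrelated to payoffs, $z_i$ is standard normal and each summand has mean zero. A player who favors a strictly better strategy raises the mean of $z_i$, which the linear term detects. A player who is indifferent lowers its variance, which the cosine detects.

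### 3.2. A Sharp Threshold

**Proposition 4.** *Fix $\varepsilon\in(0,1)$. There is a sequence $\zeta_n\to0$ such that, with probability at least $1-\zeta_n$:*

*(i) If $T\le(1-\varepsilon)T^*$, every test of any level $\alpha$ for $\mathcal N^\circ(G)$ has power at most $\alpha+\zeta_n$.*

*(ii) If $T\ge(1+\varepsilon)T^*$, the cosine test has level $\zeta_n$ for $\mathcal W(G)$ and power at least $1-\zeta_n$.*

Rejection probabilities are continuous in $\sigma$. So both parts apply to $M$ equilibrium and to every concept in Corollary 1.

## 4. Conclusions

### 4.1. Methodological Contribution

Neither finiteness nor small volume measures how easily a solution concept can be refuted. Example 1 and the random game have the same expected volume, yet one needs two rounds and the other $n/\log n$.

### 4.2. Theoretical Contribution

Equilibria of typical large games are dense at any fixed precision. This requires no repetition, incomplete information, or free parameters. Since the equilibria are totally mixed, perfection and properness remove none of them.

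### 4.3. Empirical Contribution

Proposition 4 offers a new argument for $M$ equilibrium. In these games, weakening best replies to monotonicity costs nothing, to first order, in the number of rounds needed for a test. Proposition 2 shows that observing nearly all players is essential.

### 4.4. Outlook

The results are asymptotic, concern choice data only, and assume unstructured payoffs. In such games payoff differences at most mixed profiles are exponentially small in $n$. This does not affect the exact, scale-free conditions studied here, but it matters for theories with a fixed payoff tolerance. Nor does it explain density, since Example 1 keeps its unique equilibrium however small its payoffs are made. We leave open the factor $\sqrt{\log n}$ in Proposition 1, network games, and the gain from eliciting beliefs.

## Appendix A. Near-Solutions

Throughout, $d=K-1$, $\eta=n^{-10}$, and $n$ is large. The positive constants $c,C$ depend only on $K$ unless stated otherwise, and may change from line to line. We use three standard facts (see Vershynin, 2018, for the first and third).

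- **(G1)** (Borell, 1975.) If a set has standard Gaussian measure at least $1/2$, its $t$-neighborhood has measure at least $1-e^{-t^2/2}$. An $L$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$.
- **(G2)** (Gebelein, 1941.) Two jointly Gaussian standard vectors with cross-covariance $\rho\,\mathrm{Id}$, $\rho\ge0$, both lie in a given set of measure $p$ with probability at most $p^2+\rho p$.
- **(G3)** (Sudakov–Fernique.) If one centered Gaussian process has smaller mean-square increments than another, it has a smaller expected supremum.

**Normalized payoffs.** Let $P$ be the orthogonal projection of $\mathbb R^K$ onto $Z=\{z:\sum_kz_k=0\}$, and let $U_i$ be player $i$'s $K\times K^{n-1}$ payoff matrix. For $y\in(\mathbb R^K)^n$ put
$$y^{-i}=\bigotimes_{j\ne i}y_j,\qquad F_i(y)=PU_i\,y^{-i}.$$
If each $y_j$ is a positive multiple of $\sigma_j$, then $F_i(y)$ is a positive multiple of $P\pi_i(\sigma_{-i})$.

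With a profile $\sigma$ we associate the unit vectors $x_j=\sigma_j/|\sigma_j|$, and likewise $x'$ with $\sigma'$. The $F_i(x)$ are independent standard Gaussian vectors in $Z$. The cross-covariance of $F_i(x)$ and $F_i(x')$ is $\rho_i\,\mathrm{Id}$, where $\rho_i\ge0$ and
$$\rho_i^2=\prod_{j\ne i}(1-\theta_j^2),\qquad \theta_j^2=1-\langle x_j,x_j'\rangle^2,\qquad c|\sigma_j-\sigma'_j|\le\theta_j\le C|\sigma_j-\sigma_j'|. \tag{A.1}$$

Let $\|G\|_*$ be the supremum of $|F_i(y)|$ over $i$ and unit vectors $y_j$. An $n$-linear form on unit spheres is at most twice its maximum over $1/(2n)$-nets of them, and each net needs at most $(5n)^K$ points. Hence
$$\Pr(\|G\|_*>n)\le 2n(5n)^{Kn}e^{-n^2/8}\le e^{-cn^2}. \tag{A.2}$$
If $\|G\|_*\le n$, then $|F_i(x)-F_i(x')|\le n\sum_j|x_j-x_j'|$.

**Near-solutions.** A *cone* is either the set of $z\in Z$ with a given strict ranking of entries, or the set with a given unique largest entry. Its Gaussian measure is $q=1/K!$ or $q=1/K$, respectively.

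Fix $H\subseteq N$ with $m=|H|\ge\sqrt n$. For each $i\notin H$, fix a strategy $\sigma_i$ and a cone $\mathcal C_i$, all cones being of the same type. A profile with these strategies outside $H$ is a *near-solution* if
$$|F_i(x)|\le\eta\quad(i\in H),\qquad \operatorname{dist}(F_i(x),Z\setminus\mathcal C_i)\ge n^{-3}\quad(i\notin H).$$
These events have probabilities $p_0\ge c\eta^d$ and $p\ge q-Cn^{-3}$. So every such profile is a near-solution with the same probability $\bar p=p_0^mp^{n-m}$.

Let $V(x)$ be the set of $w=(w_j)$ with $w_j\perp x_j$, $w_j=0$ for $j\notin H$, and $|w|\le n^{-6}$. Let $J(x)$ be the derivative at zero of $w\mapsto(F_i(x+w))_{i\in H}$. A near-solution is *good* if the least singular value of $J(x)$ is at least $n^{-3}$.

**Lemma 1.** *$J(x)$ is independent of $(F_i(x))_{i\in N}$. Its least singular value is at least $2n^{-3}$ with probability $1-o(1)$, uniformly in $x$ and $H$.*

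**Proof.** The tensor $x^{-i}$ and the tensors obtained by replacing one factor $x_j$ with a vector from an orthonormal basis of $x_j^\perp$ are orthonormal. This gives independence. It also shows that $J$ is an $md\times md$ matrix with zero diagonal $d\times d$ blocks and independent standard normal entries elsewhere.

With probability $1-o(1)$, we have $\|J\|\le2dn$, and each of the $(m-1)d\times d$ block columns $J_{-i,i}$ has least singular value at least 1. Call this event $\mathcal E$.

Fix a row in block $i$, and choose a unit vector $\nu$ orthogonal to all other rows, as a function of those rows. Then $J_{-i,i}\nu_i=-J_{-i,-i}\nu_{-i}$, so $|\nu_{-i}|\ge1/(3dn)$ on $\mathcal E$. Given the other rows, the inner product of our row with $\nu$ is centered normal with variance $|\nu_{-i}|^2$. So the probability that $\mathcal E$ holds and the row lies within $s$ of the span of the others is at most $3dns$.

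If all these distances exceed $s$, then $\|J^{-1}\|\le\sqrt{md}/s$. Take $s=2\sqrt{md}\,n^{-3}$ and sum over rows. The total is $O(n^{-1/2})$. ∎

**Lemma 2.** *Suppose $\|G\|_*\le n$ and $\sigma$ is a good near-solution. Let $\tilde F_i:V(x)\to Z$ be continuous with $|\tilde F_i(w)-F_i(x+w)|\le3\eta$ for all $i,w$. Then some $w\in V(x)$ has $\tilde F_i(w)=0$ for $i\in H$ and $\tilde F_i(w)\in\mathcal C_i$ for $i\notin H$.*

**Proof.** Put $s=\sum_j|w_j|\le n^{-11/2}$ and expand $F_i(x+w)$ multilinearly. The terms of degree at least one total at most $n(e^s-1)\le2n^{-9/2}$. Those of degree at least two total at most $ns^2\le\eta$.

The first bound gives $\tilde F_i(w)\in\mathcal C_i$ for all $i\notin H$ and all $w$. The second gives $(\tilde F_i(w))_{i\in H}=Jw+e(w)$ with $|e(w)|\le5\sqrt n\,\eta$. Since $5n^{7/2}\eta\le n^{-6}$, the map $w\mapsto-J^{-1}e(w)$ sends $V(x)$ into itself. Apply Brouwer's theorem. ∎

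If the entries of $\sigma_j$ are at least $n^{-2}$, then $x_j+w_j$ is a positive multiple of a totally mixed strategy within $Cn^{-6}$ of $\sigma_j$. We use this below without further comment.

For $\sigma,\sigma'$ with the fixed strategies outside $H$, put
$$R^2=\sum_{j\in H}\theta_j^2,\qquad\Gamma(\sigma,\sigma')=\bar p^{-2}\Pr(\sigma\text{ and }\sigma'\text{ are both near-solutions}).$$

**Lemma 3.** *(a) If $R\ge2$, then $\Gamma\le\exp\bigl(n\eta^2+Cne^{-R^2}+C(n-m)e^{-R^2/2}\bigr)$.*

*(b) Let the pairs $(\sigma_j,\sigma_j')$, $j\in H$, be random and independent, with $\Pr(\theta_j\le s)\le(s/\ell)^d$ for all $s>0$. Then for $r\ge1$,*
$$\mathbb E[\Gamma\,\mathbf 1_{R\le r}]\le q^{-(n-m)}\Bigl(\frac{Cr}{\ell\sqrt m}\Bigr)^{md}.$$

**Proof.** Independence across players gives $\Gamma=\prod_i\Gamma_i$. Bounding the joint Gaussian density by its maximum, and using (G2), we get
$$\Gamma_i\le\min\{e^{\eta^2}(1-\rho_i^2)^{-d/2},\,1/p_0\}\ \ (i\in H),\qquad\Gamma_i\le\min\{1+\rho_i/p,\,1/p\}\ \ (i\notin H).\tag{A.3}$$
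By (A.1), $\rho_i^2\le e^{\theta_i^2-R^2}$ for $i\in H$ and $\rho_i^2\le e^{-R^2}$ otherwise. This proves (a).

For (b), let $\hat R=\max\{\eta,\min\{R,1\}\}$. All but at most one $i\in H$ have $\theta_i^2\le R^2/2$, and hence $1-\rho_i^2\ge\min\{R^2,1\}/3$. So (A.3) gives
$$\Gamma\le2q^{-(n-m)}\eta^{-d}(C/\hat R)^{md}.$$
The hypothesis implies $\mathbb Ee^{-t\theta_j^2}\le C(\ell\sqrt t)^{-d}$. Markov's inequality with $t=m/s^2$ then gives $\Pr(R\le s)\le(Cs/(\ell\sqrt m))^{md}$.

Split the expectation into $R\le\eta$, the $O(\log n)$ dyadic ranges between $\eta$ and 1, and $1<R\le r$. On each piece the powers of $\hat R$ cancel, leaving at most $\eta^{-d}$ times the claimed bound. The factor $\eta^{-d}\log n$ is absorbed into $C^{md}$ because $m\ge\sqrt n$. ∎

**Lemma 4.** *There is a constant $C_0$ such that, for any $\delta\in(0,1]$ and either type of cone, the following holds with probability at least $1-e^{-cn^2}$. Take any $H$ with $m\ge\sqrt n$ and*
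$$\Bigl(\frac{\delta\sqrt m}{C_0\sqrt{\log n}}\Bigr)^{md}\ge q^{-(n-m)},\tag{A.4}$$
*any $\sigma\in\Sigma$, any cones $(\mathcal C_i)_{i\notin H}$, and any $t\in\{0,\eta\}$. Then there is $\tilde\sigma$ within $\delta$ of $\sigma$, equal to $\sigma$ outside $H$ and totally mixed on $H$, such that:*

- *$P\pi_i(\tilde\sigma_{-i})\in\mathcal C_i$ for $i\notin H$;*
- *$P\pi_i(\tilde\sigma_{-i})$ is a positive multiple of $tP\tilde\sigma_i$ for $i\in H$.*

Thus the players in $H$ are indifferent if $t=0$, and rank payoffs exactly as they rank choice probabilities if $t=\eta$.

**Proof.** Note that (A.4) implies $\delta^2m\ge C_0^2\log n$. The constants $c,C$ in Steps 1–3 do not depend on $C_0$. In those steps we fix $H$, the cones, and a profile $\bar\sigma$, which supplies the strategies outside $H$.

*Step 1: separated boxes.* Fix disjoint closed $d$-dimensional balls $B^0,B^1$ in the interior of $\Delta$. For $j\in H$ and $b\in\{0,1\}$ let
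$$B_j^b=\bar\sigma_j+\tfrac\delta3(B^b-\bar\sigma_j).$$
These balls lie within $\delta/2$ of $\bar\sigma_j$. Their radii, their distance apart, and all entries of their points are at least $c\delta\ge n^{-2}$.

Choose $n^{24}$ strings $a\in\{0,1\}^H$ at pairwise Hamming distance at least $m/4$. A greedy choice suffices, since by Hoeffding's inequality each string excludes a fraction at most $e^{-m/8}$ of all strings. Each chosen string defines a box $\prod_{j\in H}B_j^{a_j}$.

*Step 2: most boxes contain a good near-solution.* Let $Y$ be the fraction of a given box that consists of good near-solutions. By Lemma 1, $\mathbb EY=(1-o(1))\bar p$. Also $\mathbb EY^2\le\bar p^2\,\mathbb E\Gamma$, where the two profiles are drawn independently and uniformly from the box.

On $R^2>4\log n$, Lemma 3(a) gives $\Gamma\le1+o(1)$. By Lemma 3(b) with $\ell=c\delta$, and by (A.4), the remaining pairs contribute at most $(C/C_0)^{md}$. This is $o(1)$ for large $C_0$. Hence $\Pr(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2=1-o(1)$.

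Let $\mathcal A$ be the closed set of games with $\|\cdot\|_*\le n$ in which at least half of the boxes contain a good near-solution. By Markov's inequality and (A.2), $\Pr(\mathcal A)\ge1/2$.

*Step 3: a moderate change spares one box.* By (G1), with probability at least $1-e^{-n^2/2}$ we can write $G=G'+h$ with $G'\in\mathcal A$ and $|h|\le n$. Write $h_i$ for the change in $U_i$. Select good near-solutions $x^a$ of $G'$ in at least $n^{24}/2$ different boxes. Choose $y^a\in x^a+V(x^a)$ to maximize $\sum_i|h_i\,y^{-i}|^2$.

For each $i$, the tensors $(y^a)^{-i}$ have squared norm at most $3/2$. Any two of them have at least $m/4-1$ factors at an angle of at least $c\delta$. So for large $C_0$ their inner product is at most $\frac32e^{-c\delta^2m}\le\frac12n^{-24}$. Their Gram matrix therefore has norm at most 2, and
$$\sum_a\sum_i|h_i(y^a)^{-i}|^2\le2|h|^2\le2n^2 .$$
Thus for some $a$ we have $|h_i(x^a+w)^{-i}|\le2n^{-11}\le\eta$ for all $i$ and all $w\in V(x^a)$.

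*Step 4: all profiles at once.* Take a net of $e^{O(n\log n)}$ profiles $\bar\sigma$ such that every profile is within $n^{-14}$ of one of them. There are $e^{O(n)}$ choices of $H$ and cones. So with probability at least $1-e^{-cn^2}$, the conclusion of Step 3 holds in all cases and $\|G\|_*\le n$.

Given $\sigma$, take the nearest $\bar\sigma$ and the corresponding $G'$ and $x^a$. Let $\tilde\sigma_j(w)\in\Delta$ be proportional to $x_j^a+w_j$ for $j\in H$. With $F$ computed in $G$, define
$$\tilde F_i(w)=F_i(x_H^a+w_H,\;x_{-H})-t\,\mathbf 1_{i\in H}\,P\tilde\sigma_i(w).$$
This differs from the value of $F_i(x^a+w)$ in $G'$ by three terms: the change $h$, the replacement of $\bar\sigma_{-H}$ by $\sigma_{-H}$, and the term in $t$. Each is at most $\eta$. Lemma 2, applied to $G'$, gives the required profile. It is within $\delta/2+Cn^{-6}\le\delta$ of $\sigma$. ∎

**Lemma 5.** *For each $\gamma>0$ there is $r>0$, depending only on $K$ and $\gamma$, with the following property. For any $\sigma\in\Sigma$, $I\subseteq N$, and cones $(\mathcal C_i)_{i\in I}$ of measure $q$,*
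$$\Pr\bigl(\exists\sigma':\ |\sigma'-\sigma|\le r,\ P\pi_i(\sigma'_{-i})\in\overline{\mathcal C}_i\ \ \forall i\in I\bigr)\le2e^{\gamma n}q^{|I|}.$$

**Proof.** For small $r$, each $\sigma_j'$ is a positive multiple of $x_j+w_j$, where $w_j\perp x_j$ and $|w|\le s:=Cr\le1$. On the unit ball of such $w$, the squared derivative of $w\mapsto(x+w)^{-i}$ in a direction $w'$ is at most
$$\prod_j(1+|w_j|^2)\Bigl(|w'|^2+\bigl(\textstyle\sum_j|w_j||w_j'|\bigr)^2\Bigr)\le2e|w'|^2 .$$
So this map is 3-Lipschitz.

Let $\Lambda$ be the supremum of the Gaussian process $\sum_i\langle u_i,F_i(x+w)-F_i(x)\rangle$ over $|w|\le s$ and unit $u\in Z^n$. The increments of this process have standard deviation at most $3s|u-u'|+3|w-w'|$. Compare it, by (G3), with $3\sqrt2(s\langle g,u\rangle+\langle g',w\rangle)$ for independent standard Gaussian vectors $g,g'$. This gives $\mathbb E\Lambda\le9s\sqrt{nd}$. As $\Lambda$ is $3s$-Lipschitz in the payoffs, (G1) gives $\Pr(\Lambda>C_1s\sqrt n)\le(K!)^{-n}$ for some $C_1=C_1(K)$.

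Put $D_i=\operatorname{dist}(F_i(x),\overline{\mathcal C}_i)$. If the event in the lemma occurs and $\Lambda\le C_1s\sqrt n$, then $\sum_{i\in I}D_i^2\le C_1^2s^2n$. For any $t>0$ this has probability at most
$$e^{tC_1^2s^2n}\prod_{i\in I}\mathbb Ee^{-tD_i^2}.$$
Choose $t$ so that $\mathbb Ee^{-tD_i^2}\le qe^{\gamma/2}$, and then $r$ so that $tC_1^2s^2\le\gamma/2$. ∎

## Appendix B. Proofs

**Proof of Prop 1.** For (i), apply Lemma 4 with $H=N$ and $\delta=C_0\sqrt{\log n/n}$. The choice $t=0$ gives a totally mixed Nash equilibrium, and $t=\eta$ gives a colorable profile.

For (ii), choose $\beta>0$ so that, with probability at least $3/4$, the entries of a uniform point of $\Delta$ differ pairwise by at least $\beta$. Outside a set of volume $e^{-cn}$, the set $I$ of players whose strategies have this property satisfies $|I|\ge n/2$.

Apply Lemma 5 with $\gamma=\frac14\log2$ and the cones given by the rankings of the $\sigma_i$. We may take $r\le\beta/3$. Any $\sigma'$ within $r/\sqrt n$ of $\sigma$ satisfies $|\sigma'-\sigma|\le r$ and has the same rankings on $I$. So such a $\sigma'$ exists in $\mathcal W(G)$ with probability at most $2\cdot2^{-n/4}$. Integrate over $\sigma$ and use Markov's inequality. ∎

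**Proof of Cor. 1.** All the listed sets lie in the closed set $\mathcal W(G)$. Totally mixed Nash equilibria are perfect and proper. For almost every game, the indifference equations have a nonsingular Jacobian at each such equilibrium (Harsanyi, 1973). The implicit function theorem then solves
$$P\pi_i(\sigma_{-i})=\lambda^{-1}P\log\sigma_i\qquad(i\in N)$$
for large $\lambda$, with solutions that tend to the equilibrium. These solutions are logit-QRE, and logit-QRE are regular. ∎

**Proof of Prop 2.** Let $\kappa=2\log(1/q)/d$. This is $\kappa_M$ for ranking cones and $\kappa_N$ for largest-entry cones.

If $m\ge(1+\varepsilon)\kappa n/\log n$ and $\delta=1$, the logarithm of the left side of (A.4) is $(1-o(1))\frac{md}2\log n$. This exceeds $n\log(1/q)$, so Lemma 4 applies.

For (i), suppose the observed strategies have positive and distinct entries. Use the cones given by their rankings and take $t=\eta$. The resulting profile is colorable. Such $\sigma_{-H}$ are dense and $\mathcal M(G)$ is compact, so every $\sigma_{-H}$ extends. For (ii), use the cones in which the given pure strategies are the unique best replies, and take $t=0$.

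For (iii), let $m\le(1-\varepsilon)\kappa n/\log n$. Fix $\sigma_{-H}$, with distinct entries in the first case and pure in the second. Any extension must put each observed player's payoffs in the closure of the corresponding cone.

Take $r$ from Lemma 5 with $\gamma=\frac\varepsilon2\log(1/q)$. Cover $\Delta^H$ by at most $(C\sqrt n/r)^{md}\le q^{-(1-\varepsilon)n}e^{o(n)}$ balls of radius $r$. An extension then exists with probability at most
$$2q^{-(1-\varepsilon)n}e^{o(n)}e^{\gamma n}q^{n-m}=q^{\varepsilon n/2}e^{o(n)}.$$
Average over $\sigma_{-H}$, sum over the $e^{o(n)}$ possible sets $H$, and apply Markov's inequality. ∎

**Proof of Prop 3.** It suffices to extend Lemma 4. Normalize the payoffs to mean zero and variance one, and let constants depend on $\chi$. The payoffs are a Lipschitz function of a standard Gaussian array. Applying (G1) to that array gives (A.2) and the decomposition $G=G'+h$ of Step 3, each with exceptional probability $e^{-cn^2}$. Only the moment bounds of Step 2 remain.

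We use Yurinskii's coupling (Pollard, 2002, Chapter 10) in the following form. Let $\xi$ be a sum of independent centered vectors $\xi_l\in\mathbb R^k$, and suppose $B=k\gamma^{-3}\sum_l\mathbb E|\xi_l|^3\le1/2$. Then $\xi$ can be coupled with a centered Gaussian $\xi^\circ$ of the same covariance so that $\Pr(|\xi-\xi^\circ|>\gamma)\le C\sqrt B$, with $C$ absolute.

Fix two profiles in a box and a player $i$. Let $\xi$ consist of $F_i(x)$, $F_i(x')$, and, if $i\in H$, player $i$'s rows of $J(x)$. It has dimension $k\le Cn$, and each coordinate has variance one.

For $j\in H$ the entries of $x_j$ and $x_j'$ are at least $c\delta$, hence at most $1-c\delta^2$. So each payoff enters each coordinate of $\xi$ with a coefficient of size at most $(1-c\delta^2)^{m-2}\le n^{-cC_0^2}$. It follows that $\sum_l\mathbb E|\xi_l|^3\le Cn^{3/2-cC_0^2}$. Take $\gamma=n^{-30d}$. For large $C_0$ we obtain a coupling with $\Pr(|\xi-\xi^\circ|>\gamma)\le\gamma$.

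The $\gamma$-neighborhood of the boundary of either near-solution condition has Gaussian measure at most $C\gamma$. So player $i$'s condition, at either profile, differs from its Gaussian counterpart on an event of probability at most $C\gamma$. Now $\gamma/p_0^2\le Cn^{-10}$, and all the bounds in (A.3) are at least one. Therefore the probability of a near-solution, and the bounds of Lemma 3, change by factors of at most $(1+Cn^{-10})^n=1+o(1)$.

Finally, condition on $\sigma$ being a near-solution. The players remain independent. For each of them, the coupling fails with conditional probability $O(\gamma/p_0)$. The conditional law of the coupled Gaussian rows is within $O(\gamma/p_0)$ of their unconditional law in total variation, because those rows are independent of the Gaussian counterpart of the condition. By Lemma 1, $\sigma$ is therefore good with conditional probability $1-o(1)$. Step 2 follows. ∎

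**Proof of Prop 4(i).** Additional data can only help a test, so let $T=\lfloor(1-\varepsilon)T^*\rfloor$. Take $H=N$. Draw $\sigma$ uniformly and independently of $G$, and let $\mu$ be the resulting law of the data $D$. Define
$$L(G,D)=\bar p^{-1}\Pr(\sigma\text{ is a near-solution}\mid G,D).$$
Then $\mathbb EL=1$ and $\mathbb EL^2=\mathbb E\Gamma(\sigma,\sigma')$, where $\sigma,\sigma'$ are conditionally independent draws from the posterior. The pairs $(\sigma_j,\sigma_j')$ are independent and identically distributed across $j$. We need two estimates for them.

*Small distances.* Let $f_\tau(t)$ be the multinomial probability of the counts $t$ under $\tau$, and $f(t)$ its average over $\tau$. The posterior density is $f_\tau(t)/f(t)$, so
$$\Pr(\theta_j\le s)\le Cs^d\sum_t\max_\tau f_\tau(t).$$
Stirling's formula gives $\max_\tau f_\tau(t)\le C\sqrt T\prod_k(t_k+1)^{-1/2}$. Some $t_k$ is at least $T/K$, and summing over the other $d$ counts bounds the sum by $CT^{d/2}$. So Lemma 3(b) applies with $\ell=c/\sqrt T$.

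*Typical distances.* The posterior is Dirichlet. By its central limit theorem, given an interior true strategy $\tau$, the vector $\sqrt T(\sigma_j-\sigma_j')$ is asymptotically normal with covariance $2(\operatorname{diag}\tau-\tau\tau^\top)$. If $P_\tau$ projects onto $\tau^\perp$, then
$$\operatorname{tr}\bigl(P_\tau(\operatorname{diag}\tau-\tau\tau^\top)\bigr)/|\tau|^2=v(\tau).\tag{B.1}$$
Hence $T\theta_j^2$ converges in distribution to a variable with mean $2\bar v$. Also $(1+\varepsilon/2)T\log n\le(1-\varepsilon/2)2\bar vn$. Truncating $T\theta_j^2$ at a large constant and using Hoeffding's inequality gives
$$\Pr\bigl(R^2\le(1+\varepsilon/2)\log n\bigr)\le e^{-c_1n}$$
for some $c_1=c_1(K,\varepsilon)>0$.

Choose a constant $r\ge2$ with $Ce^{-r^2}\le c_1/2$, where $C$ is the constant of Lemma 3(a). We bound $\mathbb E\Gamma$ on three ranges.

- The range $R\le r$ contributes at most $(Cr\sqrt{T/n})^{nd}=o(1)$.
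- The range $r^2<R^2\le(1+\varepsilon/2)\log n$ contributes at most $2e^{c_1n/2}e^{-c_1n}=o(1)$.
- On the remaining range, $\Gamma\le1+o(1)$.

Thus $\mathbb EL^2\le1+o(1)$, and so $\mathbb E|L-1|\to0$.

Let $\mathcal G$ be the set of good near-solutions with all entries at least $n^{-2}$, and put $L'=\bar p^{-1}\Pr(\sigma\in\mathcal G\mid G,D)$. Then $0\le L'\le L$, and $\mathbb EL'\to1$ by Lemma 1. So with probability $1-o(1)$ the game satisfies both $\int|L'-1|\,d\mu=o(1)$ and $\|G\|_*\le n$.

For such a game, Lemma 2 puts each $\sigma\in\mathcal G$ within $Cn^{-6}$ of $\mathcal N^\circ(G)$. The laws of the data at the two profiles differ by at most $CTn^{-5}=o(1)$ in total variation. A test of level $\alpha$ therefore has $\mathbb E_\sigma\varphi\le\alpha+o(1)$ on $\mathcal G$. By Bayes' rule its power is
$$\int\varphi\,d\mu=\int\varphi L'\,d\mu+o(1)=\bar p^{-1}\int_{\mathcal G}\mathbb E_\sigma\varphi\,d\mathrm{vol}+o(1)\le(\alpha+o(1))\int L'\,d\mu+o(1).$$
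The right side is $\alpha+o(1)$, uniformly over tests and levels. ∎

**Proof of Prop 4(ii).** Let $T=\lceil(1+\varepsilon)T^*\rceil$ and $y_j=\hat\sigma_j/|\hat\sigma_j|$. Let $u_i\in Z$ be the unit vector with entries $1/\sqrt2$ at $a_i$ and $-1/\sqrt2$ at $b_i$. For $i\in\hat I$ we have $z_i=\langle u_i,F_i(y)\rangle$.

*Power.* Draw $\sigma$ uniformly. The first two conditions of Definition 2 hold with probability $1-o(1)$ by the law of large numbers. The data are independent of $G$, so given the data the $z_i$, $i\in\hat I$, are independent standard normal. Hence $S$ has mean zero and variance at most $4n$, and the third condition holds with probability $1-o(1)$. By Markov's inequality, the power is $1-o(1)$ for all but a vanishing share of games.

*Level, Step 1: uniform control of fluctuations.* Fix a point $\bar\sigma$ of the net used in Lemma 4, with unit vectors $x_j$, and draw the data from $\bar\sigma$. Let $W_i$ be the restriction of $U_i$ to the orthogonal complement of $x^{-i}$. Then $W=(W_i)$ is a standard Gaussian array independent of $F(x)$.

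Write $z_i=\rho_if_i+\xi_i$, where $\rho_i=\langle x^{-i},y^{-i}\rangle$ and $f_i=\langle u_i,F_i(x)\rangle$. Given the data and $F(x)$, the $\xi_i$ are independent centered normal variables with variances $1-\rho_i^2$. The conditional mean of $S$ is therefore
$$\bar S=\sum_{i\in\hat I}\Bigl(\rho_if_i+e^{-(1-\rho_i^2)/2}\cos(\rho_if_i)-e^{-1/2}\Bigr).$$
Let $\Psi=\mathbb E_{\bar\sigma}|S-\bar S|$, the expectation being over the data only. For fixed $F(x)$, the mean of $\Psi$ over $W$ is at most $2\sqrt n$. We now bound its Lipschitz constant in $W$.

The map $\tau\mapsto\tau\tau^\top/|\tau|^2$ is smooth on $\Delta$, and $\hat\sigma_j$ is unbiased with mean squared error at most $1/T$. By Taylor's theorem, $Q_j=\mathbb E_{\bar\sigma}\,y_jy_j^\top$ is within $C/T$ of $x_jx_j^\top$. So its top eigenvalue is at most 1, its other eigenvalues are at most $C/T$, and its top unit eigenvector $e_j$ satisfies $1-\langle e_j,x_j\rangle^2\le C/T^2$. For any vector $g\perp x^{-i}$ it follows that
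$$\mathbb E_{\bar\sigma}\langle g,y^{-i}\rangle^2=\Bigl\langle g,\bigl(\textstyle\bigotimes_{j\ne i}Q_j\bigr)g\Bigr\rangle\le\langle g,e^{-i}\rangle^2+\frac CT|g|^2\le C\Bigl(\frac n{T^2}+\frac1T\Bigr)|g|^2\le\frac{C\log^2n}{n}|g|^2 .$$
Since $z+\cos z$ is 2-Lipschitz, changing $W$ by $h$ changes $\Psi$ by at most
$$2\sqrt n\Bigl(\sum_i\mathbb E_{\bar\sigma}|h_iy^{-i}|^2\Bigr)^{1/2}\le C\log n\,|h| .$$
By (G1), $\Pr(\Psi>2\sqrt n\log^2n)\le e^{-cn\log^2n}$. The net has $e^{O(n\log n)}$ points. So with probability $1-o(1)$, the game has $\Psi\le2\sqrt n\log^2n$ at every net point, and $\|G\|_*\le n$. Fix such a game.

*Level, Step 2: the signal.* Let $\sigma\in\mathcal W(G)$ and let $\bar\sigma$ be the nearest net point. The laws of the data under $\sigma$ and $\bar\sigma$ differ by $o(1)$ in total variation, so we may draw from $\bar\sigma$. Let $\theta_j^2=1-\langle x_j,y_j\rangle^2$. The following three events have probability $1-o(1)$, uniformly in $\bar\sigma$.

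1. Every entry of $\hat\sigma$ is within $n^{-1/4}/4$ of the corresponding entry of $\bar\sigma$. This is Hoeffding's inequality.
2. $T\sum_j\theta_j^2=\sum_jv(\bar\sigma_j)+o(n)$. This is Chebyshev's inequality, since (B.1) and a Taylor expansion give $\mathbb E\theta_j^2=v(\bar\sigma_j)/T+O(T^{-3/2})$, while $\mathbb E\theta_j^4\le C/T^2$.
3. $|S-\bar S|\le\sqrt n\log^3n$. This is Markov's inequality and Step 1.

Suppose these events occur and the first two conditions of Definition 2 hold. By event 1, $\sigma_{ia_i}>\sigma_{ib_i}$ for all $i\in\hat I$. As $\sigma\in\mathcal W(G)$ and $\|G\|_*\le n$, this gives $f_i\ge-\eta$.

By events 1 and 2 and the continuity of $v$,
$$\rho_i^2\ge\prod_j(1-\theta_j^2)\ge\exp\Bigl(-(1+o(1))\frac{(1+\varepsilon/4)\bar vn}{T}\Bigr)\ge n^{-1/2+c_2}$$
for some $c_2=c_2(\varepsilon)>0$.

For $t\ge0$ and $0\le A\le1$ we have $t+A\cos t\ge t+A(1-t)\ge A$. Each summand of $\bar S$ is therefore at least
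$$e^{-1/2}\bigl(e^{\rho_i^2/2}-1\bigr)-2\eta\ge\rho_i^2/4-2\eta .$$
Since $|\hat I|\ge n/2$, we get $\bar S\ge n^{1/2+c_2}/9$. Event 3 then gives $S>\sqrt n\log^3n$, so the test does not reject. Its rejection probability is thus $o(1)$, uniformly on $\mathcal W(G)$. ∎
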